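\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Characterizing Tensorizable $f$-divergences from Repeated Observations on a Fixed Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cruz, Calmon and Yu showed that an $f$-divergence obeying a composition rule for all product measures is either a power divergence or a nonnegative combination of the two Kullback--Leibler divergences. We reach the same conclusion from repeated coin tosses alone. It is enough that the divergence orders pairs of nearby Bernoulli distributions in the same way at two different sample sizes. We then allow the rule to use several divergences. For every $f$, every alphabet size $a\ge2$ and every sample size $n\ge2$, the least number of single-observation $f$-divergences that determine $D_f(P^{\otimes n}\Vert Q^{\otimes n})$ is exactly $\min\{r(f),2a-2\}$. The rank $r(f)$ is explicit, and it is finite only when $f(e^t)$ is an exponential polynomial in $t$. This also identifies all finite families of $f$-divergences that tensorize jointly. No regularity beyond convexity is assumed.
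\end{abstract}

\section{Introduction}
The $f$-divergences of Csisz\'ar \cite{csiszar} are hard to evaluate on large samples unless the evaluation can be reduced to single observations. Following \cite{CDC}, Cruz, Calmon and Yu \cite{CCY} call $D_f$ \emph{tensorizable} if some function $\tau$ satisfies
\begin{equation}\label{eq:tens}
D_f(P_1\otimes P_2\Vert Q_1\otimes Q_2)=\tau\bigl(D_f(P_1\Vert Q_1),D_f(P_2\Vert Q_2)\bigr)
\end{equation}
whenever the two marginal divergences are finite. Their main theorem states that this happens exactly when $f$ has one of the forms
\begin{equation}\label{eq:standard}
Ax\log x-B\log x+E(x-1)\quad(A,B\ge0),\qquad c(x^\alpha-1)+E(x-1)\quad(c\alpha(\alpha-1)\ge0).
\end{equation}
We call these functions \emph{standard}.

Requirement \eqref{eq:tens} is more than many applications need. In hypothesis testing, for instance, the alphabet is fixed and the same pair $(P,Q)$ is observed repeatedly. The proof in \cite{CCY} does not reach this setting, because it varies the two factors independently and forms mixtures that enlarge the alphabet. Moreover, a single number per observation excludes divergences that are plainly tractable, such as the sum of two power divergences. The conclusion of \cite{CCY} proposes the characterization of such wider classes as future work. We settle both questions.

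\subsection{Contributions and Methods}
Our main result is the following.
\begin{center}
\fbox{\parbox{0.85\linewidth}{On an alphabet of $a\ge2$ letters, and for any $n\ge2$, exactly $\min\{r(f),2a-2\}$ divergences of $(P,Q)$ are needed to determine $D_f(P^{\otimes n}\Vert Q^{\otimes n})$. Here $r(f)$ is given by Proposition~\ref{prop:rank}, and $r(f)\le1$ if and only if $f$ is standard.}}
\end{center}
The pair $(P,Q)$ itself has $2a-2$ degrees of freedom. Thus, unless $f$ has small rank, no summary by $f$-divergences is shorter than a complete description of the pair. The argument has three parts.
\begin{enumerate}
\item We show that $f$ is infinitely differentiable as soon as $D_f$ orders Bernoulli pairs consistently at two sample sizes (Theorem~\ref{thm:smooth}).

\item We show that such an $f$ is standard, for any two distinct sample sizes (Theorem~\ref{thm:binary}). Making one letter rare yields two functional equations for $f$. Their Taylor expansions leave, besides the standard functions, one candidate for each value of the sum of the sample sizes. The behavior at zero excludes this candidate.

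\item We prove the formula for every alphabet size (Theorem~\ref{thm:main}). With three or more letters, we keep the mass on two letters and use the others as probes. This forces $f$ to satisfy a linear differential equation near every point. As a consequence, a family of $k$ divergences can be tested for joint tensorization on $\lceil(k+3)/2\rceil$ letters, and in general on no fewer (Corollary~\ref{cor:joint}).
\end{enumerate}

\subsection{Related Work}
\paragraph{Tensorization of $f$-divergences}
The closest work is \cite{CCY}, which removed the restriction to polynomial rules made in \cite{CDC}. Its use of two-point likelihood ratios and of a doubling relation also underlies our Section~\ref{sec:binary}. Its main theorem follows from the case $m=1$, $n=2$ of Theorem~\ref{thm:binary}, and our proof does not rely on it.

\paragraph{Composable and additive information measures}
Enciso and Tempesta \cite{ET} characterized Tsallis entropy among trace-form entropies by an unspecified composition rule, under smoothness assumptions. Sum-form equations with a prescribed rule are treated in \cite{ESS}, and additive divergences satisfying data processing in \cite{MPST}. These characterizations let the two factors vary independently.

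\paragraph{Reductions to two letters}
Abin et al.\ \cite{Abin} reduce certain subadditivity inequalities to binary alphabets. Kontorovich \cite{Kont} shows that a homogenization inequality for $D_f$ is decided by two binary observations. These results concern inequalities, which hold for many nonstandard $f$. For axiomatic characterizations, two letters can be exceptional: Jiao et al.\ \cite{Jiao} found that several such characterizations fail on the binary alphabet.

\paragraph{Functional equations}
Our smoothing argument adapts the integration method described by J\'arai \cite{Jarai}. Differentiating a linear functional equation in the sense of distributions is also classical; see \cite{Swiatak}. The link between finite dimension and exponential polynomials goes back to Levi-Civita, and we use it in the form given in \cite{AK}. The upper bound $2a-2$ is a familiar property of Chebyshev systems \cite{KS}.

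\section{Preliminaries}
A \emph{generator} is a convex function $f:(0,\infty)\to\mathbb R$ with $f(1)=0$. A \emph{pair} $(P,Q)$ consists of two strictly positive probability vectors on the same finite alphabet, and $D_f(P\Vert Q)=\sum_iQ(i)f(P(i)/Q(i))$. Adding a multiple of $x-1$ to $f$ does not change $D_f$.

The law of $P/Q$ under $Q$ is a finitely supported probability measure on $(0,\infty)$ with mean one. We call any such measure an \emph{LR law}. The pairs on $a$ letters produce exactly the LR laws with at most $a$ atoms. For an LR law $\mu$, put
\[
T_\mu h(z)=\int h(zu)\,d\mu(u).
\]
These operators commute, are closed under composition, fix affine functions and preserve convexity. If $(P_i,Q_i)$ has LR law $\mu_i$, then
\begin{equation}\label{eq:product}
D_f(P_1\otimes\cdots\otimes P_n\Vert Q_1\otimes\cdots\otimes Q_n)=T_{\mu_1}\cdots T_{\mu_n}f(1).
\end{equation}
On smooth functions we also use the commuting operators
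\[
\theta h(z)=zh'(z),\qquad \Delta h(z)=\theta(\theta-1)h(z)=z^2h''(z),\qquad L_yh(z)=h(yz)-h(z)-(y-1)\theta h(z).
\]
For $y>0$ and small $q>0$, let $\mu(q,y)$ be the LR law with mass $q$ at $y$ and mass $1-q$ at $1-q(y-1)/(1-q)$. Taylor's formula gives
\begin{equation}\label{eq:rare}
T_{\mu(q,y)}h=h+qL_yh+\tfrac12q^2(y-1)^2\Delta h+O(q^3),
\end{equation}
locally uniformly in $z$, together with all derivatives in $z$.

We call $h$ an \emph{exponential polynomial} if $\pi(\theta)h=0$ for some nonzero real polynomial $\pi$. Equivalently, $h$ is a finite linear combination of functions $z^\alpha(\log z)^j$ with complex $\alpha$. A continuous function whose dilates $h(u\,\cdot)$, $u>0$, span a finite-dimensional space is an exponential polynomial \cite{AK}.

\begin{definition}[Rank]
Let $\cW(f)=\spn\{1,\ z,\ T_\mu f:\mu\text{ an LR law}\}$. The \emph{rank} of $f$ is $r(f)=\dim\cW(f)-2$.
\end{definition}

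\begin{proposition}\label{prop:rank}
The rank of a generator $f$ is finite if and only if $f$ is an exponential polynomial. In that case, let $\pi$ be the monic polynomial of least degree with $\pi(\theta)\Delta f=0$. Then
\[
r(f)=\begin{cases}\deg\pi-1,&\text{if }\pi(0)=\pi(1)=0,\\ \deg\pi,&\text{otherwise.}\end{cases}
\]
In particular, $r(f)\le1$ if and only if $f$ is standard.
\end{proposition}
\begin{IEEEproof}
Every $u\ne1$ is an atom of a two-point LR law whose other atom is $2$ or $1/2$. So all dilates of $f$ lie in $\cW(f)+\spn\{f(2\,\cdot),f(\cdot/2)\}$, and finite rank makes $f$ an exponential polynomial.

Conversely, let $f$ be an exponential polynomial. The kernel of $\Delta$ consists of the affine functions, so $r(f)=\dim\spn\{T_\mu\Delta f\}$. The dilates of $\Delta f$ span the space $\mathcal E=\ker\pi(\theta)$, of dimension $\deg\pi$. Send a linear functional $\Lambda$ on $\mathcal E$ to the function $\chi(u)=\Lambda(\Delta f(u\,\cdot))$. This map is injective and takes values in $\mathcal E$, so it is a bijection. The functional $\Lambda$ annihilates every $T_\mu\Delta f$ exactly when $\int\chi\,d\mu=0$ for all LR laws. By considering laws with one or two atoms, this means that $\chi$ is a multiple of $u-1$. Since $u-1\in\mathcal E$ exactly when $\pi(0)=\pi(1)=0$, the formula follows.

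Finally, $r(f)\le1$ means that $\Delta f$ is affine or is a multiple of a real power. Together with convexity, this is \eqref{eq:standard}.
\end{IEEEproof}

We will twice use the following observation.

\begin{lemma}\label{lem:flat}
Let $M\ge0$ satisfy $M(t)\le CM(ct)$ on $(0,t_0]$, where $0<c<1$. If $M(t)=O(t^K)$ as $t\to0$ for every $K$, then $M=0$ on $(0,t_0]$.
\end{lemma}
\begin{IEEEproof}
We have $M(t)\le C^jM(c^jt)$, and the right-hand side tends to zero as $j\to\infty$.
\end{IEEEproof}

\section{Order Reversals and Regularity}
In this section we show that a consistent ordering of Bernoulli pairs forces smoothness. For $0<x<1<y$, let $T_{x,y}$ be the operator of the LR law on $\{x,y\}$, which has mass $q=(1-x)/(y-x)$ at $y$. Put
\[
F_k[h](x,y)=T_{x,y}^kh(1),\qquad F_k=F_k[f].
\]
Then $F_k=D_f(\operatorname{Bern}(p)^{\otimes k}\Vert\operatorname{Bern}(q)^{\otimes k})$ with $p=qy$. After relabeling the letters, every Bernoulli pair with $p\ne q$ arises in this way. Fix $\epsilon>0$ and let $\Omega$ be the set of $(x,y)$ with $p-q<\epsilon$. Since
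\[
\frac1{p-q}=\frac1{1-x}+\frac1{y-1},
\]
the set $\Omega$ is open, contains all points with $1-x<\epsilon$ or $y-1<\epsilon$, and is stable under moving $y$ toward $1$.

The function $F_k$ is locally Lipschitz, and it tends to zero as $x\to1$ or $y\to1$. Let $Z$ be a product of $k-1$ independent variables with the above law, and write $f[u,v]=(f(v)-f(u))/(v-u)$. Direct differentiation gives
\begin{equation}\label{eq:grad}
\begin{aligned}
\partial_yF_k&=kq\,\mathbb E\bigl[Z\,(f'(Zy)-f[Zx,Zy])\bigr]\ge0,\\
-\partial_xF_k&=k(1-q)\,\mathbb E\bigl[Z\,(f[Zx,Zy]-f'(Zx))\bigr]\ge0,
\end{aligned}
\end{equation}
each formula being valid when the derivatives of $f$ in it exist. The intervals $[Zx,Zy]$ tile $[x^k,y^k]$. So if $f$ is not affine on any neighborhood of $1$, then $\partial_yF_k$ is bounded below by a positive constant near each point at which no product $x^iy^{k-i}$ equals $1$. In that case $F_k$ is strictly increasing in $y$.

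\begin{definition}[Reversal]
A \emph{reversal} between two functions $F,G$ on $\Omega$ consists of points $\ba,\bb\in\Omega$ with $F(\ba)<F(\bb)$ and $G(\ba)>G(\bb)$.
\end{definition}

\begin{lemma}\label{lem:reversal}
Let $f,g$ be generators and let $m,n$ be positive integers.
\begin{enumerate}
\item If $F_n[f]$ is a function of $F_m[g]$ over the Bernoulli pairs with $|p-q|<\epsilon$, then there is no reversal between them.
\item Suppose that $f$ is not affine, $m<n$, and there is no reversal between $F_m$ and $F_n$. Then $f$ is not affine on any neighborhood of $1$, and $F_n$ is a function of $F_m$ on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For the first claim, suppose that $F_m[g](\ba)<F_m[g](\bb)$. Decrease the coordinate $y$ of $\bb$ until reaching a pair $\bb'$ with $F_m[g](\bb')=F_m[g](\ba)$, possibly a pair with $p=q$. By \eqref{eq:grad}, $F_n[f](\ba)=F_n[f](\bb')\le F_n[f](\bb)$.

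For the second claim, suppose that $f$ is affine near $1$. We may assume that it vanishes there, so $f\ge0$. Its zero set is an interval with an endpoint in $(0,\infty)$. Say that this is the right endpoint $y_0>1$; the other case is handled by exchanging the roles of $x$ and $y$. Take $\ba=(x,y)$ with $y^m<y_0<y^n$ and $x$ close to $1$. Then $F_m(\ba)=0<F_n(\ba)$. At $\bb=(x',2y_0)$ we have $F_m(\bb)>0$, while $F_n(\bb)\to0$ as $x'\to1$. This gives a reversal, so $f$ is not affine near $1$. Now if $F_m(\ba)=F_m(\bb)$ and $F_n(\ba)>F_n(\bb)$, a slight increase of the coordinate $y$ of $\bb$ also gives a reversal.
\end{IEEEproof}

\begin{theorem}\label{thm:smooth}
If $m<n$ and there is no reversal between $F_m$ and $F_n$ on $\Omega$, then $f\in C^\infty(0,\infty)$.
\end{theorem}
The proof is in Appendix~\ref{app:smooth}.

\section{Characterization on the Binary Alphabet}\label{sec:binary}
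Until Theorem~\ref{thm:binary}, we assume that $f$ is not affine, that $m<n$, and that there is no reversal between $F_m$ and $F_n$. By Theorem~\ref{thm:smooth}, $f$ is smooth. We normalize $f'(1)=0$, so that $f\ge0$ and $L_yf(1)=f(y)$. Put
\[
N=m+n-3\ge0.
\]
Letting one letter become rare replaces the unknown relation between $F_m$ and $F_n$ by two unknown constants.

\begin{lemma}\label{lem:equations}
There are constants $\gamma,\kappa$ such that, for all $y>0$,
\begin{gather}
L_y^2f(1)=\gamma f(y)^2,\label{eq:E2}\\
3(y-1)^2\bigl(\Delta L_yf(1)-\gamma f''(1)f(y)\bigr)+NL_y^3f(1)=\kappa f(y)^3.\label{eq:E3}
\end{gather}
Moreover, $f''(1)>0$.
\end{lemma}
\begin{IEEEproof}
Fix $y\ne1$ and evaluate at the law $\mu=\mu(q,y)$, which corresponds to a point of $\Omega$ for small $q$. Put $U_j=(T_\mu-1)^jf(1)=O(q^j)$. By \eqref{eq:rare},
\begin{align*}
U_1&=qf(y)+\tfrac12q^2(y-1)^2f''(1)+O(q^3),\\
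U_2&=q^2L_y^2f(1)+q^3(y-1)^2\Delta L_yf(1)+O(q^4),\\
U_3&=q^3L_y^3f(1)+O(q^4).
\end{align*}
Since $F_k=\sum_j\binom kjU_j$, we have
\[
d:=\frac{F_m}m=U_1+\frac{m-1}2U_2+O(q^3),\qquad
\frac2{n-m}\Bigl(\frac{F_n}n-\frac{F_m}m\Bigr)=U_2+\frac N3U_3+O(q^4).
\]
By Lemma~\ref{lem:reversal}, the left-hand side of the second identity equals $\Theta(d)$ for a function $\Theta$ that does not depend on $y$. For one $y$ with $f(y)>0$, the variable $q$ is a smooth function of $d$ near zero. Hence $\Theta$ is smooth on some $[0,d_0]$, and $\Theta(d)=\gamma d^2+\kappa'd^3+O(d^4)$. For every $y$ we obtain first $U_2=\gamma U_1^2+O(q^3)$, and then
\[
U_2+\frac N3U_3=\gamma U_1^2+\frac\kappa3U_1^3+O(q^4),\qquad \frac\kappa3=\kappa'+(m-1)\gamma^2.
\]
The coefficients of $q^2$ and $q^3$ give \eqref{eq:E2} and \eqref{eq:E3}.

Written out, \eqref{eq:E2} is the doubling relation
\begin{equation}\label{eq:double}
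f(y^2)=2f(y)+2(y-1)yf'(y)-(y-1)^2f''(1)+\gamma f(y)^2.
\end{equation}
Let $\sum_{k\ge2}a_kt^k$ be the Taylor series of $f(e^t)$. For $k\ge4$, equation \eqref{eq:double} expresses $(2^k-2-2k)a_k$ in terms of $\gamma$ and $a_2,\dots,a_{k-1}$, and $2^k-2-2k\ne0$. Thus
\begin{equation}\label{eq:determined}
\text{the Taylor series of a solution of \eqref{eq:double} is determined by }(\gamma,a_2,a_3).
\end{equation}
If $f''(1)=0$, then $a_2=0$, and $a_3=0$ because $f\ge0$. So all $a_k$ vanish. Put $M(t)=\max\{f(e^t),f(e^{-t})\}$. At $(e^{-t},e^t)$ with $t$ small, we have $F_m\le M(mt)$ and $F_n\ge3^{-n}M(nt)$. The expansion of $\Theta$ gives $F_n\le CF_m$ there. By Lemma~\ref{lem:flat}, $f$ vanishes near $1$, contrary to Lemma~\ref{lem:reversal}.
\end{IEEEproof}

We now rescale $f$ so that $f''(1)=1$, take $\gamma$ and $\kappa$ for this normalization, and put $\beta=\theta\Delta f(1)$. Then $a_2=1/2$ and $a_3=(1+\beta)/6$. The two equations can hold together only for the parameters of standard generators.

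\begin{proposition}\label{prop:parameters}
Either $\gamma=0$ or $\gamma=\beta(\beta-1)$.
\end{proposition}
We prove this in Appendix~\ref{app:parameters}. It remains to pass from the Taylor series to the function.

\begin{lemma}\label{lem:unique}
If $\gamma=0$, then $\Delta f=\beta z+1-\beta$. Otherwise $\Delta f=z^\beta$.
\end{lemma}
\begin{IEEEproof}
Let $f_*$ have the stated value of $\Delta f_*$, with $f_*(1)=f_*'(1)=0$. If $\gamma=0$, then $L_yf_*$ is affine. Otherwise $f_*(z)=(z^\beta-1-\beta(z-1))/\gamma$ and $L_yf_*(z)=f_*(y)z^\beta$. In both cases $f_*$ solves \eqref{eq:E2} with the same $\gamma,a_2,a_3$ as $f$. By \eqref{eq:determined}, $h=f-f_*$ vanishes to infinite order at $1$. Moreover, $F_n[f_*]=\tau_*(F_m[f_*])$, where $\tau_*(d)$ is $nd/m$ or $((1+\gamma d)^{n/m}-1)/\gamma$, respectively.

Suppose that $\ba,\bb$ are close to $(1,1)$ and that $F_m(\ba)=F_m(\bb)$. Then $F_n(\ba)=F_n(\bb)$. Since $\tau_*$ is Lipschitz near zero, it follows that
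\begin{equation}\label{eq:level}
\bigl|F_n[h](\ba)-F_n[h](\bb)\bigr|\le C\bigl|F_m[h](\ba)-F_m[h](\bb)\bigr|.
\end{equation}
Now $F_m(e^{-s},e^t)\sim mst/2$ as $s,t\to0^+$. So for small $t$ and $\ba=(e^{-t/9},e^t)$, there is a point $\bb=(e^{-t'},e^{t'})$ with $0<t'<t/2$ and $F_m(\bb)=F_m(\ba)$. In \eqref{eq:level}, the value $h(e^{nt})$ has a coefficient tending to $10^{-n}$. Every other value of $h$ there is taken at a point $e^s$ with $|s|\le(n-1)t$. With $M(t)=\max_{|s|\le t}|h(e^s)|$, we get $|h(e^{nt})|\le C'M((n-1)t)$. The choice $\ba=(e^{-t},e^{t/9})$ bounds $h(e^{-nt})$ in the same way. Hence $M(nt)\le C'M((n-1)t)$ for all small $t$.

By Lemma~\ref{lem:flat}, $f=f_*$ near $1$. By \eqref{eq:double}, equality on $(e^{-t},e^t)$ implies equality on $(e^{-2t},e^{2t})$. So $f=f_*$ everywhere.
\end{IEEEproof}

\begin{theorem}\label{thm:binary}
Let $f$ be a generator, let $m\ne n$ be positive integers, and let $\epsilon>0$. Consider the pairs $P=\operatorname{Bern}(p)$, $Q=\operatorname{Bern}(q)$ with $p,q\in(0,1)$ and $|p-q|<\epsilon$. The following are equivalent.
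\begin{enumerate}
\item Over these pairs, $D_f(P^{\otimes n}\Vert Q^{\otimes n})$ is a function of $D_f(P^{\otimes m}\Vert Q^{\otimes m})$.
\item No two of these pairs are ordered strictly one way by $D_f$ at sample size $m$ and strictly the other way at sample size $n$.
\item The generator $f$ is standard.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The first statement implies the second by Lemma~\ref{lem:reversal}. The second is symmetric in $m$ and $n$, so we may take $m<n$. Then $f$ is affine or Lemma~\ref{lem:unique} applies, and convexity gives the signs in \eqref{eq:standard}. Finally, for standard $f$, either $F_k=kF_1$ for all $k$, or $1+F_k/c=(1+F_1/c)^k>0$ for all $k$. Either identity gives the first statement.
\end{IEEEproof}

In particular, total variation, the Jensen--Shannon divergence and every other nonstandard divergence exhibit reversals between \emph{every} two sample sizes, among coins that are arbitrarily hard to distinguish.

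\section{Characterization of Jointly Tensorizable $f$-divergences}
We now let the rule use several divergences of a single observation.

\begin{definition}
Generators $g_1,\dots,g_k$ \emph{determine $f$ at $(a,n)$} if, over all pairs on $a$ letters, $D_f(P^{\otimes n}\Vert Q^{\otimes n})$ is a function of $(D_{g_i}(P\Vert Q))_{i\le k}$. Nothing is assumed about this function. We write $\cV=\spn\{1,z,g_1,\dots,g_k\}$.
\end{definition}

There are two simple ways to determine $f$.

\begin{lemma}\label{lem:upper}
\begin{enumerate}
\item Suppose that $T_\mu\cV\subseteq\cV$ for every LR law $\mu$, and that $f\in\cV$. Then, for any number of pairs on arbitrary finite alphabets, $D_f(\bigotimes_jP_j\Vert\bigotimes_jQ_j)$ is a function of the vectors $(D_{g_i}(P_j\Vert Q_j))_{i\le k}$, and it is affine in each vector.
\item If $k\ge2a-2$, the generators $g_i(z)=\frac1{z+i}-\frac1{1+i}$, $1\le i\le k$, determine every $f$ at $(a,n)$.
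\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For the first claim, \eqref{eq:product} equals $\int h\,d\mu_j$, where $h=\prod_{l\ne j}T_{\mu_l}f\in\cV$. So it depends on $\mu_j$ only through the $j$th vector, and affinely. Now change one factor at a time.

For the second, $\cV$ consists of the polynomials of degree at most $k+1$ divided by $\prod_i(z+i)$. It therefore interpolates arbitrary data at any $2a$ points. Hence two laws with at most $a$ atoms that agree on $\cV$ are equal.
\end{IEEEproof}

For the lower bound we first treat three or more letters. The next two lemmas are proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
Let $a\ge3$, $n\ge2$ and $k\le2a-3$, and suppose that $g_1,\dots,g_k$ determine $f$ at $(a,n)$. For every $u>0$ there are nonempty open intervals $J$, $X\subset(0,1)$ and $Y\subset(1,\infty)$, and points $z_0\in J$ and $y_0\in Y$ with $z_0y_0^{n-1}=u$, such that
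\begin{equation}\label{eq:local}
(T_{x,y}^{n-1}f)|_J\in\cV|_J\qquad\text{for all }(x,y)\in X\times Y.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:ode}
If \eqref{eq:local} holds, with $z_0\in J$ and $y_0\in Y$, then $f$ agrees with an exponential polynomial near $z_0y_0^{n-1}$.
\end{lemma}

\begin{proposition}\label{prop:three}
Under the hypotheses of Lemma~\ref{lem:local}, $f$ is an exponential polynomial, and $\cW(f)|_J\subseteq\cV|_J$ for some open interval $J$. In particular, $r(f)\le k$.
\end{proposition}
\begin{IEEEproof}
By the two lemmas, $f$ is an exponential polynomial near every point. It is therefore analytic, and the same differential equation holds everywhere.

Fix one instance of \eqref{eq:local}. Let $\nu$ be a finitely supported signed measure on $J$ that annihilates $\cV$. Then $\int T_{x,y}^{n-1}f\,d\nu$ is analytic in $(x,y)$ and vanishes on $X\times Y$. So \eqref{eq:local} holds for all $x<1<y$. The space $\cV|_J$ is closed under pointwise limits, and \eqref{eq:rare} gives
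\[
T_{\mu(q,y)}^{n-1}f=f+(n-1)qL_yf+O(q^2).
\]
Hence the restrictions of $f$ and of every $L_yf$ lie in $\cV|_J$. Since $T_\mu f=f+\int L_yf\,d\mu(y)$ for every LR law, we get $\cW(f)|_J\subseteq\cV|_J$. Restriction to $J$ is injective on analytic functions, so $\dim\cW(f)\le k+2$.
\end{IEEEproof}

On two letters, a change of generator gains nothing.

\begin{lemma}\label{lem:two}
If a single generator $g$ determines $f$ at $(2,n)$, where $n\ge2$, then $f$ is standard.
\end{lemma}
\begin{IEEEproof}
We may assume that $f$ is not affine. Then $F_n[f]$ is not constant, so $g$ is not affine either. For a difference of generators $h$, put
\[
\hat h(y)=h(y)-h'_-(1)(y-1)\quad(y>1),\qquad \hat h(y)=h(y)-h'_+(1)(y-1)\quad(y<1).
\]
If $\hat h=0$, then the first formula gives $h'_+(1)=h'_-(1)$, so $h$ is affine. Also $\hat f,\hat g\ge0$. At the law $\mu(q,y)$,
\[
F_n[f]=nq\hat f(y)+o(q),\qquad F_1[g]=q\hat g(y)+o(q).
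\]
Suppose that $\hat f(y)\hat g(y')>\hat f(y')\hat g(y)$ for some $y,y'$. Choose $c>0$ with $\hat g(y)<c\hat g(y')$ and $\hat f(y)>c\hat f(y')$. For small $q$, the laws $\mu(q,y)$ and $\mu(cq,y')$ then form a reversal between $F_1[g]$ and $F_n[f]$, contrary to Lemma~\ref{lem:reversal}. Hence $\hat f=C\hat g$ for some $C>0$, and so $D_f=CD_g$. Theorem~\ref{thm:binary} now applies with $m=1$.
\end{IEEEproof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $f$ be any generator, and let $a,n\ge2$. The least $k$ for which some $k$ generators determine $f$ at $(a,n)$ is
\[
\min\{r(f),\,2a-2\}.
\]
\end{theorem}
\begin{IEEEproof}
If $r=r(f)$ is finite, then $\cW(f)$ has a basis $1,z,g_1,\dots,g_r$ with $g_i=T_{\mu_i}f-T_{\mu_i}f(1)$. These $g_i$ are generators, and $\cW(f)$ is invariant under every $T_\mu$. So Lemma~\ref{lem:upper} gives both upper bounds.

Conversely, suppose that $k\le2a-3$ generators determine $f$. We claim that $r(f)\le k$. For $a\ge3$ this is Proposition~\ref{prop:three}. For $a=2$ and $k=1$ it follows from Lemma~\ref{lem:two} and Proposition~\ref{prop:rank}. For $k=0$, the function $F_n$ vanishes identically. By Jensen's inequality so does $F_1$, and $f$ is affine.
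\end{IEEEproof}

\begin{corollary}\label{cor:joint}
Let $k\ge1$, $n\ge2$ and $2a\ge k+3$. For generators $g_1,\dots,g_k$, the following are equivalent.
\begin{enumerate}
\item The family determines each of its members at $(a,n)$.
\item Every $g_j$ is an exponential polynomial, and $\cW(g_j)\subseteq\cV$.
\item On every product of pairs on finite alphabets, each $D_{g_j}$ is a multi-affine function of the marginal values of $D_{g_1},\dots,D_{g_k}$.
\end{enumerate}
If $2a\le k+2$, the first statement does not imply the second.
\end{corollary}
\begin{IEEEproof}
Assume the first statement. If $a\ge3$, Proposition~\ref{prop:three} shows that all $g_j$ are exponential polynomials. Then $\cV$ consists of analytic functions, and the inclusion on $J$ extends to $(0,\infty)$. If $a=2$, then $k=1$ and $r(g_1)\le1$, so $\cW(g_1)=\cV$. The second statement implies the third by Lemma~\ref{lem:upper}, and the third clearly implies the first. For $2a\le k+2$, use the rational generators of Lemma~\ref{lem:upper}. They are not exponential polynomials, since $g_i(e^t)$ has complex poles.
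\end{IEEEproof}

For example, a sum of $k$ nonzero power divergences with distinct exponents has rank $k$. Linear combinations of tensorizable divergences do not exhaust the class. The generators with $z^2f''(z)=(\log z)^2$ or $z^2f''(z)=2+\cos\log z$ have rank $3$ and are not such combinations. Total variation and the Jensen--Shannon divergence have infinite rank, so they require all $2a-2$ divergences.

\section{Conclusion}
The classification of \cite{CCY} is already forced by two sample sizes and repeated tosses of nearly identical coins. It is the rank-one case of an exact count, $\min\{r(f),2a-2\}$, which holds for every generator, alphabet size and sample size $n\ge2$.

Our arguments concern exact identities and exact orderings. They give no lower bound on the size of the reversals of a nonstandard divergence. A quantitative version of Theorem~\ref{thm:binary} remains open.

\appendices
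\section{Smoothness of the Generator}\label{app:smooth}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:smooth}]
We may assume that $f$ is not affine. By Lemma~\ref{lem:reversal}, it is not affine near $1$. Put $\phi(\zeta)=f(e^\zeta)$ and $\psi=\phi'$. The function $\psi$ is defined off a countable set and has locally bounded variation. We use the coordinates $s=\log x$ and $t=\log y$.

\emph{Step 1: an equation for $\psi$.}
The functions $F_m$ and $F_n$ are combinations, with smooth positive coefficients, of the values of $\phi$ at the linear forms $is+jt$ with $i,j\ge0$ and $i+j\in\{m,n\}$. Call these forms $\ell_0,\ell_1,\dots$, where $\ell_0=s+(n-1)t$. No other form in the list is proportional to $\ell_0$. Wherever $\phi$ is differentiable at all the $\ell_i$, we have
\begin{equation}\label{eq:jac}
\partial_sF_n\,\partial_tF_m-\partial_tF_n\,\partial_sF_m=0.
\end{equation}
Indeed, if the gradients were independent, some direction would increase $F_m$ and decrease $F_n$. The value $\psi(\ell_0)$ enters \eqref{eq:jac} linearly, with coefficient
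\[
n(1-q)q^{n-1}\bigl(\partial_tF_m-(n-1)\partial_sF_m\bigr).
\]

Fix $\zeta_0\in\mathbb R$. The line $\ell_0=\zeta_0$ meets $\Omega$ in a nonempty open subset of the line. Choose a point of this subset at which no form with $i+j=m$ vanishes. By \eqref{eq:grad} and the remark after it, the coefficient above is bounded below by a positive constant near this point. Use $(\zeta,t)$ as coordinates, where $\zeta=\ell_0$. For $i\ge1$ we have $\ell_i=c_i\zeta+b_it$ with $b_i\ne0$. Solving \eqref{eq:jac} on a small rectangle $R\times R'$ with $\zeta_0$ in the interior of $R$, we obtain
\begin{equation}\label{eq:H}
\psi(\zeta)=H\bigl(\zeta,t,(\phi(\ell_i))_{i\ge0},(\psi(\ell_i))_{i\ge1}\bigr).
\end{equation}
We may take $H$ smooth everywhere, by modifying the reciprocal of the denominator below its lower bound. For each $\zeta$ outside a countable set, \eqref{eq:H} holds for all but countably many $t$.

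\emph{Step 2: $\psi$ is Lipschitz.}
Subtract \eqref{eq:H} at two such points $\zeta,\zeta'$ and integrate over $t$:
\[
|\psi(\zeta)-\psi(\zeta')|\le C|\zeta-\zeta'|+C\sum_{i\ge1}\int_{R'}|\psi(c_i\zeta+b_it)-\psi(c_i\zeta'+b_it)|\,dt.
\]
Since $b_i\ne0$ and $\psi$ has locally bounded variation, each integral is $O(|\zeta-\zeta'|)$. As $\zeta_0$ was arbitrary, $\phi$ is continuously differentiable and $\psi$ is locally Lipschitz on $\mathbb R$.

\emph{Step 3: higher derivatives.}
Suppose that $\psi^{(j-1)}$ is locally Lipschitz on $\mathbb R$ for some $j\ge1$. Differentiating \eqref{eq:H} $j$ times in $\zeta$ gives, almost everywhere,
\[
\psi^{(j)}(\zeta)=B(\zeta,t)+\sum_{i\ge1}A_i(\zeta,t)\,\psi^{(j)}(c_i\zeta+b_it),
\]
with Lipschitz functions $A_i$ and $B$. Multiply by a smooth function of $t$ that has integral one and compact support inside $R'$. Integrate, and substitute $v=c_i\zeta+b_it$ in the $i$th term. That term becomes $\int\tilde A_i(\zeta,v)\psi^{(j)}(v)\,dv$, where $\tilde A_i$ is Lipschitz and compactly supported in $v$. Since $\psi^{(j)}$ is locally bounded, the result is Lipschitz in $\zeta$. Hence $\psi^{(j)}$ is locally Lipschitz, and induction finishes the proof.
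\end{IEEEproof}

\section{Compatibility of the Two Equations}\label{app:parameters}
This appendix proves Proposition~\ref{prop:parameters}. We first compare Taylor series at $y=1$ and then examine $y\to0$.

\subsection{Expansion at One}
For a polynomial $\pi$ in a variable $\alpha$, put $\av\pi=(\pi(\theta)\Delta f)(1)$. Extend this linear functional coefficientwise to formal power series in $t$. We have $\av1=1$ and $\av\alpha=\beta$. Write
\[
\xi=\alpha-\tfrac12,\qquad \eta=\tfrac14,\qquad \lambda=\alpha(\alpha-1)=\xi^2-\eta.
\]
With $y=e^t$, the Taylor series of $L_y$ is obtained by substituting $\theta$ for $\alpha$ in
\[
e^{\alpha t}-1-\alpha(e^t-1)=e^{t/2}\bigl(e^{\xi t}-\cosh\tfrac t2-2\xi\sinh\tfrac t2\bigr)=\tfrac12t^2e^{t/2}\lambda W,
\]
where
\[
W=1+\frac t3\xi+\frac{t^2}{12}(\xi^2+\eta)+\frac{t^3}{60}\xi(\xi^2+\eta)+\frac{t^4}{360}(\xi^4+\eta\xi^2+\eta^2)+O(t^5).
\]
So $L_y^jf(1)$ has Taylor series $(\frac12t^2e^{t/2})^j\av{\lambda^{j-1}W^j}$, and $\Delta L_yf(1)$ has Taylor series $\frac12t^2e^{t/2}\av{\lambda W}$. Equations \eqref{eq:E2} and \eqref{eq:E3} become
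\begin{gather}
\av{(\lambda-\gamma)W^2}=-\gamma\bigl(\av{W^2}-\av W^2\bigr),\label{eq:B1}\\
\frac{48\sinh^2(t/2)}{t^4}\av{(\lambda-\gamma)W}+N\av{\lambda^2W^3}=\kappa\av W^3.\label{eq:B2}
\end{gather}
Put
\[
M_j=\av{\xi^j},\qquad b=M_1=\beta-\tfrac12,\qquad v=M_2-b^2,\qquad \Lambda_j=\av{(\lambda-\gamma)\xi^j}.
\]
The constant term of \eqref{eq:B1} gives $\Lambda_0=0$. Therefore
\[
M_2=\gamma+\eta,\qquad \Lambda_j=M_{j+2}-M_2M_j,\qquad v=\gamma-\beta(\beta-1).
\]
We must prove that $\gamma v=0$. Up to $O(t^5)$,
\begin{align*}
W^2&=1+\frac{2t}3\xi+\frac{t^2}{18}(5\xi^2+3\eta)+\frac{4t^3}{45}\xi(\xi^2+\eta)+\frac{t^4}{720}(17\xi^4+22\eta\xi^2+9\eta^2),\\
\av{W^2}-\av W^2&=\frac{t^2}9v+\frac{t^3}{18}\Lambda_1+t^4\Bigl(\frac{\Lambda_2}{144}+\frac{M_4-bM_3+\eta v}{90}\Bigr).
\end{align*}
The coefficients of $t$, $t^2$ and $t^3$ in \eqref{eq:B1} give, in turn,
\begin{equation}\label{eq:Lambdas}
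\Lambda_1=0,\qquad \Lambda_2=-\tfrac25\gamma v,\qquad \Lambda_3=0.
\end{equation}
Now $M_4-bM_3=\Lambda_2+M_2v$. So the coefficient of $t^4$ gives $17\Lambda_4+22\eta\Lambda_2=-13\gamma\Lambda_2-8(M_2+\eta)\gamma v$, that is,
\begin{equation}\label{eq:Lambda4}
17\Lambda_4=(7M_2+11\eta)\Lambda_2.
\end{equation}

We turn to \eqref{eq:B2}. Up to $O(t^3)$, its first term is $\Lambda_2+\frac{t^2}{30}(\Lambda_4+11\eta\Lambda_2)$, and
\[
W^3=1+t\xi+\frac{t^2}{12}(7\xi^2+3\eta),\qquad \av W^3=1+tb+t^2\Bigl(\frac{b^2}3+\frac{M_2+\eta}4\Bigr).
\]
Also, $\av{\lambda^2\xi^j}=\gamma^2M_j+\Lambda_{j+2}+(M_2-2\eta)\Lambda_j$. The coefficients of $1$ and $t$ in \eqref{eq:B2} give
\begin{equation}\label{eq:kappa}
\kappa=N\gamma^2+(N+1)\Lambda_2,\qquad N\gamma^2b=\kappa b.
\end{equation}

Suppose from now on that $\gamma v\ne0$, so that $\Lambda_2\ne0$. By \eqref{eq:kappa}, $b=0$. Thus $\beta=1/2$ and $v=M_2$. The coefficient of $t^2$ in \eqref{eq:B2} reads
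\[
\frac{\Lambda_4+11\eta\Lambda_2}{30}-\frac{M_2+\eta}4\Lambda_2+N\Bigl(\frac{\gamma^2M_2}3+\frac7{12}\Lambda_4+\frac{2M_2-7\eta}6\Lambda_2\Bigr)=0.
\]
Substitute \eqref{eq:Lambda4} and $\gamma^2M_2=-\frac52(M_2-\eta)\Lambda_2$, and divide by $\Lambda_2$:
\[
\frac{141\eta-241M_2}{1020}+N\,\frac{9\eta-53M_2}{204}=0.
\]
Since $M_2/\eta=1+4\gamma$, we conclude that
\begin{equation}\label{eq:candidate}
1+4\gamma=\frac{141+45N}{241+265N}\in\Bigl(\frac9{53},1\Bigr).
\end{equation}
In particular, $\gamma<0$.

\subsection{Behavior at Zero}
The limit $f(0):=f(0^+)>0$ is finite. Otherwise $G(s)=f(e^{-s})$ tends to infinity. Then \eqref{eq:double} and $f(y^2)\ge0$ give $2G'\ge|\gamma|G^2-2G$ for $s>0$. This forces $G$ to become infinite at a finite $s$, which is impossible.

By convexity, $\theta f(y)\to0$ as $y\to0$. Since $\int_0^1\Delta f(y)\,dy/y=f(0)<\infty$, we also have $\Delta f(y)\to0$ along some sequence $y\to0$. Expand $L_y^3$ by the binomial theorem, with dilation by $y$ and $1+(y-1)\theta$ as the two commuting terms. Along this sequence,
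\begin{align*}
L_y^3f(1)&\to f(0)-(1-\theta)^3f(1)=f(0)+\beta-2=f(0)-\tfrac32,\\
\Delta L_yf(1)&=\Delta f(y)-1-(y-1)\beta\to-\tfrac12.
\end{align*}
Put $\rho=1/f(0)$ and $u=1-2\rho$. Letting $y\to0$ in \eqref{eq:double} gives $\gamma=\rho^2-\rho$. Hence $u^2=1+4\gamma=4v$, and \eqref{eq:Lambdas} gives $\Lambda_2=\rho(1-\rho)u^2/10$. The limit of \eqref{eq:E3} is
\[
\frac{3u}2+N\Bigl(\frac1\rho-\frac32\Bigr)=\frac\kappa{\rho^3}.
\]
By \eqref{eq:kappa}, this says that $(N+3)u\rho^3=2(N+1)\Lambda_2$. As $u\ne0$ and $\rho=(1-u)/2$, it is equivalent to
\begin{equation}\label{eq:boundary}
5(N+3)(1-u)^2=2(N+1)u(1+u).
\end{equation}
By \eqref{eq:candidate}, $u^2$ is rational. The coefficient of $u$ in \eqref{eq:boundary} is nonzero, so $u$ is rational. Equation \eqref{eq:candidate} also gives
\[
(N+1)(265u^2-45)=96+24u^2,\qquad (N+3)(265u^2-45)=6+554u^2.
\]
Eliminating $N$ from \eqref{eq:boundary}, we obtain
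\[
1361u^4-2794u^3+1304u^2-126u+15=0.
\]
The number $1361$ is prime, so a rational root with $|u|<1$ satisfies $|u|\le15/1361$. This contradicts $u^2>9/53$. Therefore $\gamma v=0$, and Proposition~\ref{prop:parameters} is proved.

\section{Local Analysis on Three or More Letters}\label{app:local}
We use the following consequence of Brouwer's fixed point theorem (see \cite{Halkin}). Suppose that a map between Euclidean spaces is continuous near a point and differentiable at that point, with surjective derivative. Then the image of every neighborhood of the point contains a neighborhood of its image.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:local}]
Call a point \emph{regular} if all $g_i$ are differentiable there. All but countably many points are regular. By convexity, the derivatives are continuous on the set of regular points. The \emph{jet} of $g$ at a regular point $z$ is $(g(z),g'(z))$.

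\emph{Step 1: choice of the atoms.}
Among the nonempty open subintervals of $(0,\min\{1,u\})$, choose $I$ to minimize $\dim\cV|_I$. Then an element of $\cV$ that vanishes on a subinterval of $I$ vanishes on $I$. We claim the following.

\smallskip
\noindent$(*)$ If $\cV'\subseteq\cV$ is a subspace with $\dim\cV'|_I\le2j$, there are $j$ regular points of $I$ such that every $g\in\cV'$ with zero jet at these points vanishes on $I$.
\smallskip

Indeed, let $g,h\in\cV'$ be independent on $I$. If $g'h-gh'$ vanished at all regular points of $I$, then $g/h$ would be constant on a subinterval where $h\ne0$, a contradiction. So one regular point imposes $\min\{2,\dim\cV'|_I\}$ independent conditions, and $(*)$ follows by induction.

For $z_0\in I$, put $y_0=(u/z_0)^{1/(n-1)}>1$. We distinguish two cases.

\emph{Case A: $\dim\cV|_I\le2a-3$.} Take any $z_0\in I$. Since $1\in\cV$, we can apply $(*)$ to $\{g\in\cV:g(z_0)=0\}$ with $j=a-2$.

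\emph{Case B: $\dim\cV|_I\ge2a-2$.} Since $\dim\cV\le2a-1$, the elements of $\cV$ vanishing on $I$ are the multiples of one function $h_0$, possibly zero. Choose $z_0$ so that $y_0$ is regular and either $h_0(y_0)\ne0$ or $h_0$ vanishes near $y_0$. Such values $y_0$ are dense. There is then an open interval $K\subset(1,\infty)$ around $y_0$ such that every $g\in\cV$ vanishing on $I\cup\{y_0\}$ vanishes on $K$.

Because $\dim\cV|_I>2$, some $g_i$ is not affine on $I$, and hence not on any subinterval of $I$. So at $z_0$ it lies strictly above its tangent line at $y_0$. Together with $1,z\in\cV$, this shows that the conditions $g(y_0)=g'(y_0)=g(z_0)=0$ are independent on $\cV$. They define a subspace of dimension at most $2a-4$, to which we apply $(*)$ with $j=a-2$.

In both cases we obtain $a-2\ge1$ regular points of $I$. For regular $x_1,\dots,x_{a-2}$ near these points and regular $y$ near $y_0$, let $\mathcal F$ be the following list of linear functionals: the jets at the $x_i$, and the value at $y$ (Case A) or the jet at $y$ (Case B). In Case A put $K=\{y\}$. In both cases put $\cU=\cV|_{I\cup K}$. Injectivity of a linear map on a finite-dimensional space survives small perturbations; in Case A we apply this on $\cV|_I$. So there are open intervals $X_i\subseteq I$, $J\subseteq I$ and $Y\subset(1,\infty)$, with $z_0\in J$ and $y_0\in Y$, such that
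\begin{equation}\label{eq:inj}
g\in\cU,\quad \mathcal Fg=0,\quad g(z)=0\quad\Longrightarrow\quad g=0
\end{equation}
for all regular $x_i\in X_i$, all regular $y\in Y$ and all $z\in J$.

\emph{Step 2: matching of jets.}
Fix regular $x_i\in X_i$, $y\in Y$ and $z\in J$ such that $f$ is differentiable at every product of $n$ of these $a$ points, with repetitions allowed. List the points as $z_1,\dots,z_a$. For positive weights $w_j$, consider
\[
E=\Bigl(\sum_jw_jg(z_j)\Bigr)_{g\text{ in a basis of }\cU},\qquad
\Phi=\sum_{j_1,\dots,j_n}w_{j_1}\cdots w_{j_n}f(z_{j_1}\cdots z_{j_n}).
\]
We regard these as functions of the weights and the points, holding the point $y$ fixed in Case A. Suppose that $\mu=\sum_jw_j\delta_{z_j}$ is an LR law, and put $\varphi_\mu=T_\mu^{n-1}f$. Then $(E,\Phi)$ is differentiable at this configuration. For the coordinate $E_g$ belonging to $g$,
\[
\partial_{w_j}E_g=g(z_j),\quad \partial_{z_j}E_g=w_jg'(z_j),\quad
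\partial_{w_j}\Phi=n\varphi_\mu(z_j),\quad \partial_{z_j}\Phi=nw_j\varphi_\mu'(z_j).
\]
By \eqref{eq:inj}, the derivative of $E$ is surjective. We claim that
\begin{equation}\label{eq:match}
\text{some }g\in\cU\text{ satisfies }\mathcal Fg=\mathcal F\varphi_\mu\text{ and has the same jet as }\varphi_\mu\text{ at }z.
\end{equation}
Otherwise the derivative of $(E,\Phi)$ is surjective, and some nearby configuration has the same $E$ and a different $\Phi$. Equality of $E$ makes that configuration an LR law with at most $a$ atoms and the same divergences $D_{g_i}$. This contradicts the hypothesis.

Statement \eqref{eq:match} says that a vector depending polynomially on the weights lies in a fixed subspace, so it survives limits of the weights. All points other than $y$ are below $1$. Hence the LR law on $\{x_1,y\}$ is a limit of LR laws with positive weights on all $a$ points. Thus \eqref{eq:match} holds for $\varphi=T_{x_1,y}^{n-1}f$, a function that does not depend on $z$.

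\emph{Step 3: integration.}
For almost every $(x_1,\dots,x_{a-2},y)$, Step 2 applies to all but countably many $z\in J$. Fix such a tuple, choose $g^*\in\cU$ with $\mathcal Fg^*=\mathcal F\varphi$, and let $\cU_0=\{g\in\cU:\mathcal Fg=0\}$. At each of these $z$, the jet of $\varphi-g^*$ is the jet of an element of $\cU_0$. If $\cU_0=0$, then $\varphi=g^*$ on $J$. Otherwise, by \eqref{eq:inj}, $\cU_0$ is spanned by one function $h$ without zeros in $J$. Then $(\varphi-g^*)/h$ is locally Lipschitz on $J$ with derivative zero almost everywhere, so it is constant.

In either case $\varphi|_J\in\cV|_J$. This holds for almost every $(x_1,y)\in X_1\times Y$, and by continuity for all. Take $X=X_1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:ode}]
Put $l=n-1\ge1$ and $\phi(\zeta)=f(e^\zeta)$. Let $\nu$ be a smooth function with compact support in $\log J$ such that $\int\nu(\zeta)g(e^\zeta)\,d\zeta=0$ for all $g\in\cV$. The function $h(v)=\int\nu(\zeta)\phi(\zeta+v)\,d\zeta$ is smooth. Multiplying \eqref{eq:local} by $(y-x)^l$ and integrating against $\nu$ gives
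\begin{equation}\label{eq:linear}
\sum_{j=0}^l\binom lj(e^t-1)^j(1-e^s)^{l-j}\,h(js+(l-j)t)=0,\qquad (e^s,e^t)\in X\times Y.
\end{equation}
For $j\ge1$, the operator $D_j=j\partial_t-(l-j)\partial_s$ annihilates $js+(l-j)t$. So the $j$th summand is a finite sum of eigenfunctions of $D_j$, with eigenvalues independent of $h$. It is therefore annihilated by $\pi_j(D_j)$ for a fixed monic polynomial $\pi_j$. The operator $\prod_{i=1}^l(\partial_s-i)$ maps the summand with $j=0$ to a nonzero multiple of $h(lt)$. Applying all these commuting operators to \eqref{eq:linear}, we find that
\begin{equation}\label{eq:pih}
\pi(\partial)h=0\quad\text{on }l\log Y,\qquad\text{where }\pi(\alpha)=\prod_{j=1}^l\pi_j(jl\alpha).
\end{equation}
The polynomial $\pi$ is nonzero and does not depend on $\nu$.

Let $\rho_\delta$ be a smooth approximate identity supported within $\delta$ of $\log z_0$. Since $\dim\cV\le k+2$, there is a polynomial $\varpi_\delta$ of degree at most $k+2$, with coefficient vector of norm one, such that $\nu=\varpi_\delta(-\partial)\rho_\delta$ annihilates $\cV$ in the above sense. Along a sequence $\delta\to0$, the polynomials $\varpi_\delta$ converge to some $\varpi\ne0$. The corresponding functions $h$ converge in distributions to $(\varpi(\partial)\phi)(\log z_0+\cdot\,)$. By \eqref{eq:pih}, $\pi(\partial)\varpi(\partial)\phi=0$ in distributions near $\log z_0+l\log y_0$. Distributional solutions of a nonzero ordinary differential equation with constant coefficients are classical solutions. This proves the lemma.
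\end{IEEEproof}

\end{document}
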